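\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\SST}{\textsf{SST}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lm}{{\vdash}}
\newcommand{\rmk}{{\dashv}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Visit}{\mathsf{Visit}}

\title{Bounded copies cost no marbles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Marble transducers and streaming string transducers compute the same word
functions. Dou\'eneau-Tabot, Filiot and Gastin proved this, and showed that such
a function is computable with $k$ marbles, or with $k+1$ layers of registers,
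exactly when its output has size $O(n^{k+1})$. Moreover, the least such $k$ is
computable. We give a short, self-contained proof of these results, with the same
complexity bounds. It builds the optimal marble transducer directly, and so
avoids the longest part of the original argument, the elimination of bounded
copies from register machines.
\end{abstract}

\section{Introduction}

A finite automaton can produce output by walking back and forth on its input, or
by reading it once while assembling words in registers. The first model is the
two-way transducer, and the second is the streaming string transducer (\SST).
They have the same power when registers may not be duplicated~\cite{AC10}.

\subparagraph*{Registers and marbles.}
Dou\'eneau-Tabot, Filiot and Gastin~\cite{DFG20} showed that unrestricted
duplication corresponds to giving the two-way machine a stack of marbles, in the
sense of~\cite{EHB99}. They also showed that $k$ marbles correspond to
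$k$-layered \SST s, in which duplication follows a hierarchy of $k+1$ layers.

\subparagraph*{The optimization theorem.}
Their deepest result says that the number of marbles needed depends only on the
growth of the output, and that it can be computed (Theorem~\ref{thm:main} below).
Their proof starts from a known boundedness criterion for weighted automata, and
derives from it layers inside which copying is bounded. It then makes the layers
copyless, one after the other. This requires \SST s with external functions, an
unambiguous nondeterministic variant of them, and a determinization that stores
substitutions along a forest of runs, following~\cite{DJR18,AFT12}. Only then is
the machine translated back to marbles.

The theorem is presented again in the thesis~\cite{Dou23}. To our knowledge, no
earlier proof avoids bounded-copy \SST s. Gallot, Lhote and Nguyen~\cite{GLN26}
extend the growth analysis to trees, but their minimization theorem produces
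logical interpretations rather than marble transducers.

\subparagraph*{A shorter route.}
We go from growth to marbles first, and from marbles to layers afterwards. Three
observations make this work.
\begin{itemize}
\item Registers can be ranked so that, by definition, each one receives boundedly
many copies of the registers of its own rank. A two-way machine tells these copies
apart by an index in its finite memory, so they never have to be eliminated.
\item The growth analysis then reduces to one pigeonhole argument, which yields a
single pumping pattern. It needs no strongly connected components and no matrix
estimates.
\item A translation from marbles to registers is needed in any case. If its
registers are indexed by \emph{sets} of states, it already turns $k$ marbles into
a $k$-layered \SST.
\end{itemize}

\subparagraph*{Borrowed ideas.}
We prove everything that we use, but many ingredients are old. Crossing sequences
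go back to~\cite{She59}. Their use for marbles, and the recursive evaluation of
registers with marbles, are from~\cite{DFG20}. Cutting the runs of a two-way
transducer where they merge is from~\cite{AC10,DJR18}; our sets of states replace
the forests maintained in~\cite{DJR18}. Lemma~\ref{lem:simple} is
from~\cite{FR17,DFG20}. Lemma~\ref{lem:gap} is a form of the criterion
of~\cite{MS77,WS91}, and pumping on sets of states is classical in this
setting~\cite{AU71,WS91}. Ranks are a semantic version of the heights
of~\cite{DFG20}. The words $\tau_m$ of Lemma~\ref{lem:routine} are the state
sequences of finite-copying transducers~\cite{ERS80}, restricted to one rank.
Lemma~\ref{lem:HU} is due to Hopcroft and Ullman~\cite{HU67}.

\subparagraph*{Outline.}
Section~\ref{sec:prelim} defines the models. Section~\ref{sec:equiv} translates
between them, and Section~\ref{sec:bounded} checks that marbles become layers.
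Section~\ref{sec:member} proves the main theorem. The appendix, on which the main
theorem does not depend, recovers one further complexity bound of~\cite{DFG20}.

\section{Preliminaries}\label{sec:prelim}

We consider partial functions $f\colon A^*\to B^*$ over finite alphabets. We write
$w[i{:}j]$ for the factor of $w$ from position $i$ to position $j$ (empty if
$j<i$), and $|w|_y$ for the number of occurrences of the letter $y$ in $w$.

\subparagraph*{Marble transducers.}
A \emph{marble transducer} is a deterministic machine with finitely many states
and finitely many marble colors. It works on the tape $\lm w\rmk$, where
$w[0]=\lm$ and $w[|w|+1]=\rmk$. A transition depends on the state, on the current
letter, and on the marble lying on the current cell, if any. It changes the state,
outputs a word and performs one action. On a cell without a marble, the action is
a move left, a move right, or the drop of a marble. On a marble, it is a move left
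or the lifting of that marble. Thus no marble is ever to the left of the head, and
the marbles form a stack.

The machine starts on $\lm$ in its initial state, without marbles. It accepts as
soon as it is on $\rmk$ in a final state, without marbles. Then $f(w)$ is the
concatenation of its outputs. It is a \emph{$k$-marble transducer} if no reachable
configuration has more than $k$ marbles.

We describe these machines as programs with finite memory. Instructions that do
not act on the tape are merged into the next transition (at the very end, into an
extra move left and back).

\subparagraph*{Streaming string transducers.}
An \SST\ is a deterministic one-way automaton $(Q,q_0,\delta)$, possibly partial,
with a finite set $X$ of registers. Register $x$ initially holds $\iota(x)\in B^*$.
On reading $a$ in state $q$, every register $x$ simultaneously receives the value
of an expression $\lambda(q,a)(x)\in(X\uplus B)^*$, called its \emph{update}. If
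the run ends in $q$, the output is the value of $F(q)\in(X\uplus B)^*$, where $F$
is a partial function.

The \SST\ is \emph{$k$-layered} if $X=X_0\uplus\dots\uplus X_k$ and, for all
$q,a,i$, the updates $\lambda(q,a)(x)$ with $x\in X_i$ use only registers of
$X_0\cup\dots\cup X_i$, and together contain each register of $X_i$ at most once.

\subparagraph*{Simple transducers.}
A \emph{simple} \SST\ consists of morphisms $h_a\colon X^*\to X^*$ for $a\in A$, a
morphism $\iota\colon X^*\to B^*$ and a word $F\in X^*$. It computes
$w\mapsto\iota(h_w(F))$, where $h_{a_1\cdots a_n}=h_{a_1}\circ\dots\circ h_{a_n}$.
It is \emph{trim} if for each $x\in X$ there are words $u,v$ such that
$\iota(h_u(x))\ne\eps$ and $x$ occurs in $h_v(F)$. For a fixed input $w$ we put
$\val_m=\iota\circ h_{w[1:m]}$, so that
\begin{equation}\label{eq:val}
\val_0(x)=\iota(x),\qquad \val_m(x)=\val_{m-1}(h_{w[m]}(x)).
\end{equation}

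\begin{lemma}\label{lem:simple}
From an \SST\ for $f$, one can build in polynomial time a trim simple \SST\ that
outputs $f(w)$ on the domain of $f$ and $\eps$ elsewhere.
\end{lemma}

\begin{proof}
Complete the \SST\ with a sink state and empty outputs. Treat each $b\in B$ as a
register that always holds $b$. The new registers are the pairs $(q,x)$ of a state
and a register. Write $\langle q,s\rangle$ for the word $s$ with each letter paired
with $q$, and put
\[
h_a(q,x)=\prod_{p\,:\,\delta(p,a)=q}\langle p,\lambda(p,a)(x)\rangle,
\qquad F'=\prod_{q}\langle q,F(q)\rangle .
\]
Initialize $(q,x)$ to $\iota(x)$ if $q=q_0$, and to $\eps$ otherwise. By induction
on the input, $(q,x)$ holds the value of $x$ if $q$ is the current state, and
$\eps$ otherwise. So $F'$ gives the required output. Finally, erase everywhere the
registers that are always empty, and then discard those that occur in no $h_v(F')$.
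Both sets are found by graph reachability.
\end{proof}

\section{Marble transducers and register transducers}\label{sec:equiv}

\begin{theorem}[\cite{DFG20}]\label{thm:equiv}
Marble transducers and \SST s compute the same functions. An \SST\ can be converted
into a marble transducer in polynomial time, and a marble transducer into an \SST\
in exponential time.
\end{theorem}

We give both translations in a form that will be reused.

\subsection{From registers to marbles}\label{sec:naive}

Apply Lemma~\ref{lem:simple}. A \emph{routine for a register $x$} is a program
started on a position $n+1$ that carries $\rmk$ or a marble. We call this position
the \emph{wall}. The routine outputs $\val_n(x)$ and stops on the wall, without
ever passing it, and leaves the marbles as it found them. To \emph{call} a routine
from a position $m\ge1$, a program drops a marble whose color records its memory,
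runs the routine, lifts the marble and restores its memory.

Routines for all registers give a transducer for $f$. It walks to $\rmk$ while
checking the domain with the automaton of the original \SST. It then runs the
routines for the letters of $F$ in turn, with $\rmk$ as the wall.

Equation~\eqref{eq:val} gives an obvious routine for $x$. Move left to position
$n$. If $n=0$, output $\iota(x)$; otherwise call the routines for the letters of
$h_{w[n]}(x)$ in turn. Then move right. The memory is a register and an index, so
the construction takes polynomial time.

\subsection{From marbles to registers}\label{sec:cross}

Consider a marble transducer for $f$, with state set $Q$. We make two harmless
changes. First, we delete the moves that leave the tape, and let the machine accept
by a silent move to the right of $\rmk$ instead of halting. Second, we add a state
$r$ that moves silently left to $\lm$, where it acts as the initial state.

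Let $t$ be a nonempty prefix of a tape. Let $\rho_t(q)$ be the run that starts on
the last cell of $t$, in state $q$ and without marbles, and stops when it leaves
$t$ to the right. If it does leave, we call $q$ \emph{live} for $t$ and write
$e_t(q)$ for the state reached. Thus $f(w)$ is defined exactly when $r$ is live for
$\lm w\rmk$, and it is the output of $\rho_{\lm w\rmk}(r)$. After reading $u$, the
state of our \SST\ will be the partial map $e_t$, where $t=\lm u$.

\subparagraph*{Registers.}
For each live $q$, cut $\rho_t(q)$ at its configurations without marbles. Call the
pieces \emph{steps}. A step is a single move, or goes from a drop to the matching
lift. It determines the rest of the run, so it occurs at most once in the run. Its
\emph{owner set} is the set of live states $q$ such that $\rho_t(q)$ contains it.

Runs that meet stay together, so owner sets can only grow along a run. Hence the
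steps with owner set $S$, if there are any, form a factor of $\rho_t(q)$, the same
for all $q\in S$. For each nonempty $S\subseteq Q$, a register $x_S$ will hold the
output of this factor, or $\eps$ if there is none. For live $q$, the output of
$\rho_t(q)$ is then the value of
\[
W_q=\prod_{S\ni q}x_S\qquad\text{(in order of nondecreasing $|S|$).}
\]

\subparagraph*{Transitions.}
Let $a\in A\cup\{\rmk\}$. The run $\rho_{ta}(q)$ consists of transitions on the
last cell, where each left move into a state $p$ is followed by a copy of
$\rho_t(p)$. Call this copy \emph{direct} if there is no marble on the last cell
while it runs. Knowing only $e_t$ and $a$, we can follow the transitions on the
last cell until the run exits, blocks, enters $t$ in a state that is not live, or
repeats a configuration. This determines $e_{ta}$.

For $q$ live for $ta$, it also gives an expression $U_q$ for the output of
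$\rho_{ta}(q)$: write down the outputs of these transitions, and write $W_p$ for
each copy of $\rho_t(p)$. An occurrence of a register in $U_q$ is \emph{direct} if
it comes from a direct copy.

\subparagraph*{Updates.}
A step of $\rho_{ta}(q)$ is either \emph{new}, meaning that it starts on the last
cell, or \emph{old}, meaning that it is a step of a direct copy. A new step is
identified by its first state. The simulation above gives its owner set and the
factor of $U_q$ that it contributes. An old step whose owner set was $S$ now has
owner set
\[
\varphi(S)=\{q\text{ live for }ta \mid
\rho_{ta}(q)\text{ contains a direct copy of }\rho_t(p)\text{ for some }p\in S\}.
\]
The point is that, given $e_t$ and $a$, this set depends only on $S$.

To update $x_R$, fix some $q\in R$. If $q$ is not live for $ta$, the update is
$\eps$. Otherwise, keep in $U_q$ only the factors contributed by new steps with
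owner set $R$, and the direct occurrences of the registers $x_S$ with
$\varphi(S)=R$. This expression has the required value. If some $x_S$ has several
direct occurrences in it, then $x_S$ is empty, since no step occurs twice in
$\rho_{ta}(q)$. We erase these occurrences too. As a result:
\begin{equation}\label{eq:once}
\text{each $x_S$ has at most one direct occurrence in all the updates of a transition.}
\end{equation}
Indeed, such an occurrence can only lie in the update of $x_{\varphi(S)}$.

The initial state and values are read off the runs on the single cell $\lm$, and we
keep only the reachable states. The output in state $e_t$ is the expression $U_r$
for $a=\rmk$, provided that $r$ is live for $t\rmk$. There are at most
$(|Q|+1)^{|Q|}$ states and $2^{|Q|}$ registers, and the construction takes
exponential time. This proves Theorem~\ref{thm:equiv}.

\section{Bounding the number of marbles}\label{sec:bounded}

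\begin{theorem}[\cite{DFG20}]\label{thm:layers}
For every $k\ge0$, the functions computed by $k$-marble transducers are those
computed by $k$-layered \SST s. Both conversions are effective.
\end{theorem}

One inclusion is Lemma~\ref{lem:layers}. The other will follow from
Lemma~\ref{lem:upper} and Section~\ref{sec:member}.

\begin{lemma}\label{lem:layers}
From a $k$-marble transducer, one can build an equivalent $k$-layered \SST.
\end{lemma}

\begin{proof}
Add to each state a \emph{height} in $\{0,\dots,k\}$, initially $0$, which drops
increase and lifts decrease. Delete the transitions that would leave this range.
Now apply Section~\ref{sec:cross}, giving $r$ height $0$. Steps preserve height, so
all the owners of a step have the same height. We may therefore erase the registers
$x_S$ for which $S$ mixes heights. Put $x_S$ in layer $k-i$ when the states of $S$
have height $i$.

In $\rho_{ta}(q)$, direct copies start at the height of $q$, and the other copies
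start one higher. So in the update of $x_R$, the direct occurrences are in the
layer of $x_R$, and the others are in the layer below. By~\eqref{eq:once}, the
\SST\ is $k$-layered.
\end{proof}

\begin{lemma}\label{lem:upper}
If $f$ is computed by a $k$-layered \SST, then $|f(w)|=O(|w|^{k+1})$.
\end{lemma}

\begin{proof}
Let $L_i$ be the total length stored in layer $i$. Each input letter increases
$L_i$ by at most $O(1+L_0+\dots+L_{i-1})$. By induction on $i$, we get
$L_i=O(|w|^{i+1})$.
\end{proof}

\section{The membership problem}\label{sec:member}

We say that $f$ has \emph{growth of degree $d$} if $|f(w)|$ is $O(|w|^d)$, and is
$\Omega(|w|^d)$ on an infinite set of words. \emph{Exponential growth} is defined
in the same way, with $2^{O(|w|)}$ and $2^{\Omega(|w|)}$.

\begin{theorem}[Main theorem, \cite{DFG20}]\label{thm:main}
Let $f$ be given by a marble transducer or by an \SST. One can compute
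$d\in\mathbb N\cup\{\infty\}$, in exponential or polynomial time respectively, with
the following properties. The function $f$ has a finite image if $d=0$, growth of
degree $d$ if $1\le d<\infty$, and exponential growth if $d=\infty$. For every
$k\ge0$, the following are equivalent:
\begin{enumerate}
\item[(a)] $d\le k+1$;
\item[(b)] $f$ is computed by a $k$-marble transducer;
\item[(c)] $f$ is computed by a $k$-layered \SST;
\item[(d)] $|f(w)|=O(|w|^{k+1})$.
\end{enumerate}
When they hold, the machines in (b) and (c) can be built. In particular, boundedly
many marbles suffice if and only if $d<\infty$, and the least number is then
$\max(d-1,0)$.
\end{theorem}

By Theorem~\ref{thm:equiv} and Lemma~\ref{lem:simple}, we may fix for the rest of
this section a trim simple \SST\ $(X,(h_a)_a,\iota,F)$ that computes $f$ extended
by $\eps$.

\subsection{Ranks and asymptotic growth}

\begin{definition}
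For $x,y\in X$, write $x\gg y$ if $|h_w(x)|_y$ is unbounded as $w$ ranges over
$A^*$. The \emph{rank} $\rk(x)\in\mathbb N\cup\{\infty\}$ is the supremum of the
lengths $i$ of the chains $x=x_0\gg x_1\gg\dots\gg x_i$. We let $d$ be the largest
rank, or $0$ if $X$ is empty.
\end{definition}

Two properties are immediate.
\begin{enumerate}
\item[(R1)] \emph{Every letter $y$ of $h_v(x)$ has rank at most $\rk(x)$.} Indeed,
$h_w(y)$ is a factor of $h_{wv}(x)$, so $y\gg z$ implies $x\gg z$.
\item[(R2)] \emph{If $\rk(x)=i<\infty$, then the number of letters of rank $i$ in
$h_w(x)$ is bounded independently of $w$.} Indeed, $x\gg y$ implies $\rk(y)<i$.
\end{enumerate}

\begin{example}\label{ex:rank}
Let $A=\{a\}$, and let $h_a$ map $c\mapsto c$, $x\mapsto xc$, $y\mapsto yx$ and
$z\mapsto yy$. The ranks of $c,x,y,z$ are $0,1,2,2$. Duplicating $y$ into $z$ does
not raise the rank.
\end{example}

Let $G$ be the multigraph on $X$ with one $a$-labelled edge $x\to y$ for each
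occurrence of $y$ in $h_a(x)$. We read the label of a path from its last edge to
its first. Then $|h_w(x)|_y$ is the number of paths from $x$ to $y$ with label $w$.

\begin{lemma}\label{lem:gap}
For $x,y\in X$, the following are equivalent, and decidable in polynomial time:
\begin{enumerate}
\item[(i)] $x\gg y$;
\item[(ii)] there are paths $\alpha\colon p\to p$, $\beta\colon p\to q$ and
$\gamma\colon q\to q$ with the same label, such that $\alpha\ne\beta$, $p$ is
reachable from $x$, and $y$ is reachable from $q$ (possibly $p=q$);
\item[(iii)] there are words $w_n$ of length $O(n)$ with $|h_{w_n}(x)|_y\ge n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume (ii). The $n$ paths $\alpha^i\beta\gamma^{n-1-i}$, for $0\le i<n$, are
distinct and have the same label. Extending them by fixed paths from $x$ and to $y$
gives (iii). Clearly (iii) implies (i).

Assume (i), and let $\Delta\ge2$ bound the out-degrees of $G$. Choose $w$ so that
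the set $P$ of paths from $x$ to $y$ with label $w$ has more than
$\Delta^{2^{|X|}}$ elements. Let $N_i$ be the number of prefixes of length $i$ of
these paths, and let $D_i$ be the set of vertices where these prefixes end. Since
$N_0=1$ and $N_{i+1}\le\Delta N_i$, more than $2^{|X|}$ indices satisfy
$N_{i+1}>N_i$. Two of them, $i<j$, have the same set $D_i=D_j=D$.

Let $v$ be the common label of the paths of $P$ between indices $i$ and $j$. Let
$H$ be the multigraph on $D$ whose edges are the $v$-labelled paths of $G$ between
vertices of $D$. Every vertex of $H$ has an outgoing edge, as $D=D_i$, and an
incoming edge, as $D=D_j$. Some vertex $s$ has two outgoing edges, as
$N_{i+1}>N_i$.

Walking backwards from $s$ in $H$, we find a cycle from which $s$ is reachable.
Some vertex $p$ of this cycle has two outgoing edges: otherwise the cycle could not
be left, and would contain $s$. Consider two infinite paths from $p$. The first
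goes round the cycle forever. The second starts with a different edge, continues
until a vertex repeats, and then loops. Let $\ell$ be a large common multiple of
their eventual periods. Take for $\alpha$ the first $\ell$ edges of the first path,
and for $\beta$ and $\gamma$ the first and the next $\ell$ edges of the second.
Seen as paths of $G$, they have label $v^\ell$ and satisfy (ii).

To test (ii) for given $p,q$, form the product of three copies of $G$, synchronized
on labels. Search it for a path from $(p,p,q)$ to $(p,q,q)$ that uses a triple of
edges whose first two components differ.
\end{proof}

Hence the ranks and $d$ are computable in polynomial time, and $d=\infty$ exactly
when $\gg$ has a cycle.

\begin{lemma}\label{lem:lower}
If $d\ge1$, there are inputs of length $O(n)$ whose outputs have length at least
$n^d$ when $d<\infty$, and at least $2^n$ when $d=\infty$.
\end{lemma}

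\begin{proof}
Take a chain $x_0\gg\dots\gg x_i$ with $i\ge1$. Concatenate the words given by
Lemma~\ref{lem:gap}(iii) for its links, from the last link to the first. This gives
$z_n$ of length $O(n)$ with $|h_{z_n}(x_0)|_{x_i}\ge n^i$. By trimness, there are
$u,v$ such that for every $z$ the output on $uzv$ has length at least
$|h_z(x_0)|_{x_i}$. If $d<\infty$, take $i=d$ and the inputs $uz_nv$. If
$d=\infty$, take $x_i=x_0$ and the inputs $u(z_2)^nv$. For $n\ge1$ the outputs are
nonempty, so these inputs lie in the domain of $f$.
\end{proof}

\subsection{Construction of the optimal marble transducer}

The routine of Section~\ref{sec:naive} spends a marble on every recursive call. We
shall spend one only when the rank drops to a smaller positive value. For this, the
machine must keep track of a one-way automaton while moving against its direction.

\begin{lemma}[\cite{HU67}]\label{lem:HU}
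Let $s_m$ be the state of a complete deterministic automaton after reading
$w[1{:}m]$. A program with finite memory and no marbles, standing on a position
$1\le m\le|w|$ and knowing $s_m$, can find $s_{m-1}$ and return to $m$, without
going to the right of $m$.
\end{lemma}

\begin{proof}
Let $\lm$ send every state to $s_0$. For $0\le j\le m$, let $g_j$ be the map on
states induced by $w[j{:}m-1]$. Let $C_j$ be the set of states in the image of
$g_j$ that $w[m]$ sends to $s_m$. Every $C_j$ contains $s_{m-1}$, and
$C_0=\{s_{m-1}\}$. Walk left, maintaining $g_j$, until $C_j$ is a singleton. This
reveals $s_{m-1}$. If $j<m$, then $C_{j+1}$ had two distinct elements $g_{j+1}(p)$
and $g_{j+1}(p')$, and we can remember such $p,p'$. Walk right from position $j+1$,
running the automaton from both $p$ and $p'$. The two runs first meet on reading
position $m$.
\end{proof}

\begin{lemma}\label{lem:routine}
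For every register $x$ of finite rank $i$, one can build a routine for $x$ that
uses at most $\max(i-1,0)$ marbles, not counting the wall.
\end{lemma}

\begin{proof}
We use induction on $i$. Let the wall be at $n+1$. For $0\le m\le n$, define:
\begin{itemize}
\item $\sigma_m$, the restriction of $\val_m$ to the registers of rank $0$;
\item $\tau_m$, the word $h_{w[m+1:n]}(x)$ with all letters of rank less than $i$
erased.
\end{itemize}
By (R1), $\sigma_m$ is determined by $\sigma_{m-1}$ and $w[m]$, and $\tau_{m-1}$ is
determined by $\tau_m$ and $w[m]$. By (R1) and (R2), both range over finite sets
that do not depend on the input. So $\sigma$ is the run of a finite automaton
reading from left to right, and $\tau$ is the run of one reading from right to
left, starting from $\tau_n=x$. We build both automata by exploring their reachable
states.

The routine first walks to $\lm$ and back to compute $\sigma_n$. If $i=0$, it
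outputs $\sigma_n(x)$ and stops. From now on, let $i\ge1$.

\emph{Keeping track of the automata.} On a position $1\le m\le n$, the routine
knows $\sigma_{m-1},\sigma_m,\tau_{m-1},\tau_m$. When it arrives from the right, it
already has $\sigma_m$ and $\tau_m$. It gets $\tau_{m-1}$ by a transition and
$\sigma_{m-1}$ by Lemma~\ref{lem:HU}. When it arrives from the left, it already has
$\sigma_{m-1}$ and $\tau_{m-1}$. It gets $\sigma_m$ by a transition and $\tau_m$ by
the mirror image of Lemma~\ref{lem:HU}, with the wall as end marker. On position
$0$, it just keeps $\sigma_0$ and $\tau_0$.

\emph{Evaluation.} The word $\tau_{m-1}$ lists the letters of rank $i$ in
$h_{w[m]}(\tau_m)$. Its positions $j'$ are therefore in bijection with the pairs
$(j,\ell)$ such that the $\ell$-th letter of $h_{w[m]}(\tau_m[j])$ has rank $i$.
This bijection depends only on $\tau_m$ and $w[m]$.

The following procedure $\Visit(j)$, started on position $m$, outputs
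$\val_m(\tau_m[j])$ and ends on $m$ with $j$ in memory. If $m=0$, it outputs
$\iota(\tau_0[j])$. Otherwise, for $\ell=1,2,\dots$, it treats the $\ell$-th letter
$y$ of $h_{w[m]}(\tau_m[j])$ as follows.
\begin{itemize}
\item If $\rk(y)=0$, output $\sigma_{m-1}(y)$.
\item If $0<\rk(y)<i$, call the routine for $y$, with a marble on $m$.
\item If $\rk(y)=i$, replace $(j,\ell)$ by the corresponding $j'$, move left and
perform $\Visit(j')$. Then move right and recover $(j,\ell)$ from $j'$.
\end{itemize}
By (R1) there is no other case. Correctness follows from~\eqref{eq:val}, by
induction on $m$. The routine for $x$ performs $\Visit(1)$ on position $n$.

The recursion in the third case needs no stack. Whenever a visit ends, the routine
moves right. If it finds the wall, it stops; otherwise the bijection tells it where
to resume. Its memory is therefore finite. Marbles are dropped only in the second
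case. This case does not occur if $i=1$, and it uses at most $1+(i-2)$ marbles if
$i\ge2$.
\end{proof}

In Example~\ref{ex:rank}, the routine for $z$ has $\tau_m=yy$ for all $m<n$. The
index $j$ says which copy of $y$ is being evaluated, and a marble is dropped only
to evaluate $x$.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:layers}]
The time bounds for computing $d$ follow from Theorem~\ref{thm:equiv} and
Lemmas~\ref{lem:simple} and~\ref{lem:gap}. For (a)$\Rightarrow$(b), use the
routines of Lemma~\ref{lem:routine} in the transducer of Section~\ref{sec:naive}.
Next, (b)$\Rightarrow$(c) is Lemma~\ref{lem:layers}, (c)$\Rightarrow$(d) is
Lemma~\ref{lem:upper}, and (d)$\Rightarrow$(a) follows from Lemma~\ref{lem:lower}.
All the constructions are effective. The equivalence of (b) and (c) is
Theorem~\ref{thm:layers}.

If $d=0$, the output length is bounded by (R2). If $1\le d<\infty$, the growth has
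degree $d$, by Lemma~\ref{lem:lower} and by (d) with $k=d-1$. If $d=\infty$, the
growth is exponential, by Lemma~\ref{lem:lower} and because each $h_a$ multiplies
lengths by at most a constant.
\end{proof}

\section{Conclusion and outlook}

Bounded copying is hard to remove from a one-way machine, which cannot know how
many copies it will need. It is harmless for a two-way machine, which only has to
remember which copy it is evaluating. Optimizing on the side of marbles therefore
reduces the whole theory to two translations and one pumping lemma.

As in~\cite{DFG20}, the time bounds of Theorem~\ref{thm:main} concern the
computation of the least number of marbles. We have not tried to minimize the size
of the resulting transducer, and it would be interesting to know how large it has
to be.

\appendix

\section{Converting layered transducers in polynomial time}

It is also shown in~\cite{DFG20} that an \SST\ which is already $k$-layered can be
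turned into a $k$-marble transducer in polynomial time. We include a proof for
completeness. It follows~\cite{DFG20}, together with a version of the tree-outline
construction of~\cite{DFJL17}.

\subparagraph*{The routines.}
Complete the \SST\ with a sink state and empty updates, and let $s_m$ be its state
after $w[1{:}m]$. The routine for a register of layer $i$ works as in
Lemma~\ref{lem:routine}, but keeps track only of $s_{m-1}$ and $s_m$. To evaluate
$x\in X_i$ on a position $m\ge1$, it scans $\lambda(s_{m-1},w[m])(x)$. It outputs
the letters of $B$, and calls the routines for registers of lower layers. For
$y\in X_i$, it moves left, evaluates $y$ and moves right. It then resumes after the
unique occurrence of $y$ in the updates of layer $i$. This uses at most $i$
marbles. The main program checks the domain and evaluates $F(s_{|w|})$ from $\rmk$.
Everything has polynomial size except the program of Lemma~\ref{lem:HU}, which we
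now replace.

\subparagraph*{Lemma~\ref{lem:HU} with polynomially many states.}
Let $p_1\ne p_2$ be two states that $w[m]$ sends to $s_m$. It suffices to rule out
one of them as a value of $s_{m-1}$ and return to $m$, since we can repeat this
through the list of candidates.

For $1\le j\le m$, make $(j-1,p)$ a child of $(j,\delta(p,w[j]))$, by an edge
\emph{over cell $j$}. Order siblings by a fixed order on states. For $c=1,2$, let
$T_c$ be the subtree rooted at $(m-1,p_c)$, together with the edge to its parent.
Then $p_c=s_{m-1}$ exactly when $T_c$ contains $(0,s_0)$.

The depth-first tour of $T_c$ crosses each edge twice, and a crossing over the
current cell is coded by a state and a bit. At each of its two ends, a crossing is
joined to a neighbor in the tour; the only exceptions are the right ends of the two
crossings over $m$. This neighbor lies over the adjacent cell, or over the same
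cell, in which case we speak of a \emph{U-turn}. It can be computed from the
current and adjacent letters.

Consider the pairs of crossings, one from each tour, that lie over the same cell.
To leave a pair by its left end, replace both crossings by their left neighbors if
neither makes a U-turn there. Otherwise, replace only those that do. Use the same
rule at right ends. Each replacement is undone by applying the rule at the end
through which the new pair was entered. So the pairs form disjoint paths and
cycles, and the endpoints of the paths are the four pairs over $m$.

The program starts from the pair of first crossings and follows its path. It
arrives at a different pair over $m$. It recognizes this because only over $m$ do
the two edges have the same parent. In that pair, some component $c$ is the last
crossing of its tour. This component has moved by at most one crossing at a time,
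so it has visited all of $T_c$. With one flag per tour, the program thus knows
whether $p_c=s_{m-1}$, and in either case it rules out a candidate. Its memory
holds a constant number of states, letters and bits, as required.

\end{document}
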